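# Talagrand's inequality for the stochastic heat equation: a proof without moment estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shang and Zhang proved the quadratic transportation cost inequality, in the uniform norm, for stochastic reaction–diffusion equations driven by multiplicative space-time white noise. Their proof rests on moment inequalities for the supremum of a stochastic convolution. We give a short proof that needs no such inequality. While the distance between two coupled solutions doubles, the noise in their difference is a constant multiple of the sum of two white noises. Subtracting two Gaussian fields therefore leaves a deterministic heat equation, and one integration over the level of the distance finishes the proof.

## 1. The theorem

Consider

$$
du=\tfrac12u''\,dt+b(u)\,dt+\sigma(u)\,W(dt,dx),\qquad u(t,0)=u(t,1)=0,\qquad u(0,\cdot)=u_0. \tag{1}
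$$

Here $W$ is space-time white noise on $[0,\infty)\times[0,1]$, and $u_0$ is a continuous function vanishing at $0$ and $1$. For some positive constants $L_b,L_\sigma,K$ and all $x,y\in\mathbb R$, assume

$$
|b(x)-b(y)|\le L_b|x-y|,\qquad |\sigma(x)-\sigma(y)|\le L_\sigma|x-y|,\qquad |\sigma(x)|\le K .
$$

These are the hypotheses of [SZ19].

Write $u_t=u(t,\cdot)$. Let $\|\cdot\|$ be the supremum norm on $[0,1]$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ be the inner product and norm of $L^2(0,1)$.

Fix $T>0$, and let $\mu$ be the law of $u$ on $\mathcal C=C([0,T]\times[0,1])$ with the uniform distance. For probability measures on $\mathcal C$, let $\mathcal W_2$ be the quadratic Wasserstein distance. The relative entropy is $H(\nu|\mu)=\int\log(d\nu/d\mu)\,d\nu$ if $\nu\ll\mu$, and $+\infty$ otherwise.

Let $Z$ be the Gaussian field that solves (1) with $b=0$, $\sigma=1$, $u_0=0$. Since $Z$ is continuous and $Z_0=0$, we can choose $\delta>0$, depending only on $L_b$ and $L_\sigma$, such that

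$$
8L_b\delta\le1,\qquad P\Big(4L_\sigma\sup_{t\le\delta}\|Z_t\|>1\Big)\le\frac1{32}. \tag{2}
$$

**Theorem.** *For every probability measure $\nu$ on $\mathcal C$,*

$$
\mathcal W_2(\nu,\mu)^2\le C\,H(\nu|\mu),\qquad C=256\,K^2\sqrt\delta\;16^{T/\delta}. \tag{3}
$$

*Consequently $\mu$ has normal concentration: if $S$ is a Borel set with $\mu(S)\ge\frac12$, then $\mu\{\operatorname{dist}(\cdot,S)\ge r\}\le2e^{-r^2/(2C)}$ for all $r>0$.*

## 2. Previous work and what is new

Talagrand [T] proved the quadratic transportation inequality for Gaussian measures. Feyel and Üstünel [FU] extended it to Wiener space, and Djellout, Guillin and Wu [DGW] treated diffusions by a Girsanov coupling. For equation (1), Khoshnevisan and Sarantsev [KS] proved it in the $L^2$ distance, and in the uniform distance when $\sigma$ is constant.

The theorem above, with a different constant, is due to Shang and Zhang [SZ19]. Theirs is the simplest earlier proof I know. After the Girsanov coupling it has four stages:

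1. The factorization method and the Burkholder–Davis–Gundy (BDG) inequality bound the moments of order $p>10$ of the supremum of a stochastic convolution.
2. Truncation of the integrand turns this into a tail estimate.
3. Integration of the tail and Young's inequality give a second-moment estimate with a term that can be absorbed.
4. A priori moment bounds on the solutions justify the absorption, and Gronwall's lemma concludes.

The extensions to coloured noise [SW], the whole line [LSZ] and mean reflection [MR] also rest on moment estimates for stochastic convolutions. The recent paper [SZ26] obtains a second-moment estimate from factorization and an inequality for Banach-space-valued stochastic integrals. There the supremum in time lies outside the expectation, and the results concern fixed-time and invariant laws.

**What is new is the proof.** It keeps the Girsanov coupling and replaces all four stages by a reduction to additive noise (Steps 2–4 below). No stochastic convolution with a random integrand is estimated or even introduced. The argument uses no factorization, chaining, BDG inequality, a priori moment bound or Gronwall lemma.

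The only probabilistic information needed about a supremum is (2). This follows from the continuity of $Z$, a special case of the existence theorem that is needed to define $\mu$. As a by-product, the constant in (3) grows only exponentially in $T$.

The individual devices have precedents:

- Writing a martingale as the average of two Gaussian variables is an idea of Maurey; see Eldan and Lehec [EL, §3].
- Doubling and tripling times of the supremum norm were used to prove non-explosion by Mueller [Mu] and Salins [S].
- Step 4 is a discounted form of the good-$\lambda$ method of Burkholder and Gundy [B]. A good-$\lambda$ inequality for stochastic convolutions appears in [NFL].
- Steps 1 and 5 are standard (see [DGW, KS, Ma]) and are included for completeness.

## 3. Standard facts

Filtrations satisfy the usual conditions. An $(\mathcal F_t)$-*white noise* is a family of continuous $(\mathcal F_t)$-martingales $W_t(\varphi)$, linear in $\varphi\in L^2(0,1)$, starting at $0$ and having quadratic variation $t\|\varphi\|_2^2$. By polarization and Lévy's theorem [RY, Ch. IV], such a family is a space-time white noise independent of $\mathcal F_0$.

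For predictable $k$, the stochastic integral is written $\int_0^t\langle k_s,dW_s\rangle$. Its quadratic variation is $\int_0^t\|k_s\|_2^2\,ds$.

Equations are understood in the weak sense, as in [SZ19]. Thus (1) means that, for every $\varphi\in C^2[0,1]$ vanishing at $0$ and $1$, almost surely for all $t$,

$$
\langle u_t,\varphi\rangle=\langle u_0,\varphi\rangle+\int_0^t\Big(\tfrac12\langle u_s,\varphi''\rangle+\langle b(u_s),\varphi\rangle\Big)ds+\int_0^t\langle\varphi\,\sigma(u_s),dW_s\rangle .
$$

**(F1) Well-posedness** [W, Ch. 3; DS]. For every white noise, (1) has a unique continuous adapted solution. The solution is a measurable function of the noise, and its law does not depend on the choice of white noise.

**(F2) Martingale representation and Girsanov's theorem** [KS, Appendix; DZ, Ch. 10]. In the filtration generated by $W$, every square-integrable martingale is a constant plus a stochastic integral against $W$. If $h$ is predictable, vanishes after time $T$, and

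$$
dQ=\exp\Big(\int_0^T\langle h_s,dW_s\rangle-\frac12\int_0^T\|h_s\|_2^2\,ds\Big)dP
$$

defines a probability measure, then $W_t(\varphi)-\int_0^t\langle h_s,\varphi\rangle\,ds$ is a white noise under $Q$.

**(F3) The Wasserstein distance** [V, Ch. 6]. On a Polish space, $\mathcal W_2$ satisfies the triangle inequality and is lower semicontinuous under weak convergence.

**(F4) The deterministic heat equation.** Let $X$ be continuous on $[0,\theta]\times[0,1]$. Suppose that $\partial_tX=\frac12X''+F+G$ when tested against each $e_n(x)=\sin(n\pi x)$, where $F$ is bounded and $G$ is square-integrable. Then

$$
\|X_\theta\|\le\|X_0\|+\theta\sup_{t\le\theta}\|F_t\|+\theta^{1/4}\Big(\int_0^\theta\|G_t\|_2^2\,dt\Big)^{1/2}. \tag{4}
$$

Indeed, solving the linear equation for each $\langle X_t,e_n\rangle$ gives Duhamel's formula

$$
X_\theta=P_\theta X_0+\int_0^\theta P_{\theta-t}(F_t+G_t)\,dt,
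$$

where $P_t$ is the Dirichlet heat semigroup. Its kernel lies between $0$ and the Gaussian kernel, so $\|P_tf\|\le\|f\|$ and $\|P_tf\|\le(4\pi t)^{-1/4}\|f\|_2$. Since $\int_0^\theta(4\pi t)^{-1/2}dt\le\sqrt\theta$, the Cauchy–Schwarz inequality gives (4).

## 4. Proof of the theorem

### Step 1. The Girsanov coupling

Assume first that $d\nu=f\,d\mu$, where $f$ is bounded above and bounded away from $0$. Work in the filtration generated by $W$. By (F2),

$$
M_t:=E_P[f(u)\mid\mathcal F_t]=1+\int_0^t\langle k_s,dW_s\rangle,
$$

where $k$ is square-integrable and vanishes after time $T$. Put

$$
h=k/M,\qquad A=\int_0^T\|h_s\|_2^2\,ds,\qquad dQ=M_T\,dP .
$$

From now on, $E$ denotes expectation under $Q$. Since $M$ and $1/M$ are bounded, $EA<\infty$.

Itô's formula gives $\log M_T=\int_0^T\langle h_s,dW_s\rangle-A/2$. Hence $B_t(\varphi)=W_t(\varphi)-\int_0^t\langle h_s,\varphi\rangle\,ds$ is a white noise under $Q$, and

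$$
H(\nu|\mu)=E\log M_T=E\Big[\int_0^T\langle h_s,dB_s\rangle+\frac A2\Big]=\frac12EA. \tag{5}
$$

Let $v$ solve (1) with $B$ in place of $W$. Under $Q$, the field $u$ has law $\nu$ and $v$ has law $\mu$. Their difference $D=u-v$ starts at $0$ and satisfies

$$
dD=\Big(\tfrac12D''+b(u)-b(v)+\sigma(u)h\Big)dt+\big(\sigma(u)-\sigma(v)\big)\,dB. \tag{6}
$$

With $D^*=\sup_{t\le T}\|D_t\|$, we have $\mathcal W_2(\nu,\mu)^2\le E[(D^*)^2]$.

### Step 2. Splitting the noise

By passing to a product space and enlarging the filtration, adjoin a white noise $B'$ independent of everything so far. For $\lambda>0$, let

$$
\tau_\lambda=\inf\{t\in[0,T]:\|D_t\|\ge\lambda\},\qquad\inf\emptyset=\infty .
$$

Fix $\lambda$, and set

$$
\tau=\tau_\lambda\wedge T,\qquad g_s=\frac{\sigma(u_s)-\sigma(v_s)}{2L_\sigma\lambda}\,\mathbf 1_{\{s\le\tau_{2\lambda}\wedge T\}} .
$$

The field $g$ is predictable and $|g|\le1$. Define

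$$
B^\pm_t(\varphi)=\int_\tau^{\tau+t}\langle\varphi g_s,dB_s\rangle\pm\int_\tau^{\tau+t}\big\langle\varphi\sqrt{1-g_s^2},\,dB'_s\big\rangle .
$$

By optional stopping, these are continuous $(\mathcal F_{\tau+t})$-martingales. Their quadratic variation is $t\|\varphi\|_2^2$, because $B$ and $B'$ are independent and $g^2+(1-g^2)=1$. So each of $B^+$ and $B^-$ is a white noise independent of $\mathcal F_\tau$. Their joint law will play no role.

Let $Z^\pm$ solve $dZ^\pm=\frac12(Z^\pm)''\,dt+dB^\pm$ with zero initial and boundary values. By (F1), each has the law of $Z$ and is independent of $\mathcal F_\tau$. Define the event

$$
\Gamma=\Big\{4L_\sigma\sup_{t\le\delta}\max\big(\|Z^+_t\|,\|Z^-_t\|\big)>1\Big\}.
$$

By (2) and a union bound,

$$
Q(\Gamma\mid\mathcal F_\tau)\le\frac1{16}. \tag{7}
$$

### Step 3. Fast doubling requires a large drift

Put $R=4K\delta^{1/4}\sqrt A$. We claim that, almost surely,

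$$
\text{if }\ \tau_{2\lambda}<\infty,\quad \tau_{2\lambda}-\tau_\lambda\le\delta\quad\text{and }\Gamma\text{ does not occur, then }R\ge\lambda. \tag{8}
$$

Work on the event $\{\tau_{2\lambda}<\infty\}$, and put $\theta=\tau_{2\lambda}-\tau_\lambda$. By continuity, $\|D_\tau\|=\lambda$, $\|D_{\tau+\theta}\|=2\lambda$, and $\|D_s\|\le2\lambda$ for $s\le\tau+\theta$.

For $t\le\theta$, the definition of $B^\pm$ gives

$$
L_\sigma\lambda\big(B_t^+(\varphi)+B_t^-(\varphi)\big)=\int_\tau^{\tau+t}\big\langle\varphi\,(\sigma(u_s)-\sigma(v_s)),dB_s\big\rangle .
$$

The right side is the increment of the noise term in the weak form of (6). The noise therefore cancels in the equation for

$$
X_t=D_{\tau+t}-L_\sigma\lambda\,(Z_t^++Z_t^-),\qquad 0\le t\le\theta .
$$

That is, outside a single null set and tested against every $e_n$,

$$
\partial_tX_t=\tfrac12X_t''+\big(b(u)-b(v)\big)_{\tau+t}+\big(\sigma(u)h\big)_{\tau+t},\qquad X_0=D_\tau .
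$$

Applying (4) path by path, we obtain

$$
\|X_\theta\|\le\lambda+2L_b\lambda\theta+K\theta^{1/4}\sqrt A .
$$

If $\theta\le\delta$ and $\Gamma$ does not occur, this and (2) give

$$
2\lambda=\|D_{\tau+\theta}\|\le\|X_\theta\|+\frac\lambda2\le\lambda+\frac\lambda4+\frac R4+\frac\lambda2 .
$$

Hence $R\ge\lambda$, which proves (8).

### Step 4. Integrating over the level

Let $w_\lambda=16^{-\tau_\lambda/\delta}$, with $w_\lambda=0$ when $\tau_\lambda=\infty$. Then $0\le w_{2\lambda}\le w_\lambda\le1$. Also $w_\lambda=16^{-\tau/\delta}\mathbf 1_{\{\|D_\tau\|\ge\lambda\}}$, so $w_\lambda$ is $\mathcal F_\tau$-measurable. Almost surely,

$$
w_{2\lambda}\le\tfrac1{16}w_\lambda+w_\lambda\mathbf 1_\Gamma+\mathbf 1_{\{R\ge\lambda\}} .
$$

Indeed, the first term suffices if $\tau_{2\lambda}=\infty$ or $\tau_{2\lambda}>\tau_\lambda+\delta$. The second suffices on $\Gamma$. In the remaining case, the third equals $1$ by (8).

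Taking expectations and using (7), we get

$$
Ew_{2\lambda}\le\tfrac18Ew_\lambda+Q(R\ge\lambda)\qquad\text{for every }\lambda>0. \tag{9}
$$

For $N>0$, let $I_N=\int_0^N2\lambda\,Ew_\lambda\,d\lambda$. A change of variable and (9) give

$$
I_N\le I_{2N}=4\int_0^N2\lambda\,Ew_{2\lambda}\,d\lambda\le\tfrac12I_N+4E[R^2].
$$

Since $I_N\le N^2<\infty$, it follows that $I_N\le8E[R^2]$.

On $\{D^*\ge\lambda\}$ we have $\tau_\lambda\le T$, so $Q(D^*\ge\lambda)\le16^{T/\delta}Ew_\lambda$. By (5), $E[R^2]=32K^2\sqrt\delta\,H(\nu|\mu)$. Letting $N\to\infty$, we conclude that

$$
\mathcal W_2(\nu,\mu)^2\le\int_0^\infty2\lambda\,Q(D^*\ge\lambda)\,d\lambda\le8\cdot16^{T/\delta}E[R^2]=C\,H(\nu|\mu).
$$

### Step 5. General densities and concentration

Inequality (3) is trivial if $H(\nu|\mu)=\infty$. Otherwise write $d\nu=f\,d\mu$, and put

$$
f_n=\min\big(n,\max(f,1/n)\big),\qquad c_n=\int f_n\,d\mu,\qquad d\nu_n=c_n^{-1}f_n\,d\mu .
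$$

We have $f_n\le1+f$ and $|f_n\log f_n|\le1+|f\log f|$. By dominated convergence, $c_n\to1$, $\nu_n\to\nu$ in total variation, and $H(\nu_n|\mu)\to H(\nu|\mu)$. Steps 1–4 give (3) for each $\nu_n$, and (F3) then gives it for $\nu$.

Concentration follows by Marton's argument [Ma]. Let $\mu(S)\ge\frac12$, let $S'=\{\operatorname{dist}(\cdot,S)\ge r\}$, and assume $\mu(S')>0$. The conditioned measures $\mu(\cdot\,|S)$ and $\mu(\cdot\,|S')$ are at $\mathcal W_2$-distance at least $r$. Their entropies relative to $\mu$ are $\log(1/\mu(S))$ and $\log(1/\mu(S'))$. By the triangle inequality and (3),

$$
r\le\sqrt{C\log2}+\sqrt{C\log(1/\mu(S'))}\le\sqrt{2C\log(2/\mu(S'))}.
$$

Thus $\mu(S')\le2e^{-r^2/(2C)}$. ∎

## References

[B] D. L. Burkholder, Distribution function inequalities for martingales, *Ann. Probab.* 1 (1973), 19–42.

[DGW] H. Djellout, A. Guillin and L. Wu, Transportation cost-information inequalities and applications to random dynamical systems and diffusions, *Ann. Probab.* 32 (2004), 2702–2732.

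[DS] R. C. Dalang and M. Sanz-Solé, *Stochastic Partial Differential Equations, Space-Time White Noise and Random Fields*, Springer.

[DZ] G. Da Prato and J. Zabczyk, *Stochastic Equations in Infinite Dimensions*, Cambridge University Press, 1992.

[EL] R. Eldan and J. Lehec, Bounding the norm of a log-concave vector via thin-shell estimates, arXiv:1306.3696.

[FU] D. Feyel and A. S. Üstünel, Monge–Kantorovitch measure transportation and Monge–Ampère equation on Wiener space, *Probab. Theory Related Fields* 128 (2004), 347–385.

[KS] D. Khoshnevisan and A. Sarantsev, Talagrand concentration inequalities for stochastic partial differential equations, arXiv:1709.07098.

[LSZ] Y. Li, S. Shang and T. Zhang, Transportation cost inequalities for stochastic reaction diffusion equations on the whole line $\mathbb R$, arXiv:2305.19739.

[Ma] K. Marton, Bounding $\bar d$-distance by informational divergence: a method to prove measure concentration, *Ann. Probab.* 24 (1996), 857–866.

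[MR] *Transportation cost inequalities for mean reflection SPDEs with white noise*, arXiv:2605.17328 (2026).

[Mu] C. Mueller, Long time existence for the heat equation with a noise term, *Probab. Theory Related Fields* 90 (1991), 505–517.

[NFL] *No free lunch for continuity of stochastic convolutions*, arXiv:2609.12688 (2026).

[RY] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.

[S] M. Salins, Global solutions for the stochastic reaction-diffusion equation with super-linear multiplicative noise and strong dissipativity, arXiv:2107.04459.

[SW] S. Shang and R. Wang, Transportation inequalities under uniform metric for a stochastic heat equation driven by time-white and space-colored noise, arXiv:1910.04934.

[SZ19] S. Shang and T. Zhang, Quadratic transportation cost inequalities under uniform distance for stochastic reaction diffusion equations driven by multiplicative space-time white noise, arXiv:1904.13162. Published as: Talagrand concentration inequalities for stochastic heat-type equations under uniform distance, *Electron. J. Probab.* 24 (2019), 1–15.

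[SZ26] S. Shang and T. Zhang, Transportation-cost inequalities for invariant measures of stochastic reaction-diffusion equations driven by space-time white noise, arXiv:2607.17087 (2026).

[T] M. Talagrand, Transportation cost for Gaussian and other product measures, *Geom. Funct. Anal.* 6 (1996), 587–600.

[V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.

[W] J. B. Walsh, An introduction to stochastic partial differential equations, in *École d'Été de Probabilités de Saint-Flour XIV*, Lecture Notes in Math. 1180, Springer, 1986, 265–439.
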